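\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\renewcommand{\a}{\mathbf a}
\renewcommand{\b}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bk}{\mathbf k}
\newcommand{\bj}{\mathbf j}
\newcommand{\h}{\mathbf h}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\F}{\mathcal F}
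\newcommand{\W}{\mathcal W}
\newcommand{\Rt}{\mathsf R}
\newcommand{\Id}{\mathrm I}
\newcommand{\cu}{\square}
\newcommand{\ep}{\varepsilon}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof of quenched superdiffusion\\ in self-similar incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armstrong, Bou-Rabee and Kuusi proved that a Brownian particle in a random
incompressible flow, whose stream matrix has a small Hurst exponent $\gamma>0$,
has quenched variance of order $t^{2/(2-\gamma)}$, and they identified the
prefactor. We give a short, self-contained proof of their theorem under the same
assumptions, with smaller logarithmic factors and a wider range of moments. Our
renormalization group induction propagates one second moment, for every frozen
configuration of the larger scales. Higher moments then follow from a linear
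inequality. We pass to the particle by a weighted energy estimate for the Green
function. The proof needs no percolation estimates, no H\"older estimates uniform
in the molecular diffusivity, and no bounds on exit times.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Power-law superdiffusivity}

Let $d\geq2$ and $\nu>0$. We consider the diffusion $\{X_t\}$ in $\R^d$ with generator
\[
\nabla\cdot(\nu\Id+\bk(x))\nabla\,,
\]
where the \emph{stream matrix} $\bk$ is a random field of antisymmetric matrices.
Formally, $dX_t=(\nabla\cdot\bk)(X_t)\,dt+\sqrt{2\nu}\,dW_t$, and the drift has zero
divergence. Each length scale $3^n$ contributes to $\bk$ an independent term of
size $3^{\gamma n}$, where $\gamma>0$. Each of these terms increases the
diffusivity, and renormalization group heuristics~\cite{BG} predict a mean square
displacement of order $t^{2/(2-\gamma)}$ in a typical environment.

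Armstrong, Bou-Rabee and Kuusi~\cite[Theorem~A]{ABK} proved this for small
$\gamma$. The purpose of this paper is to give a much shorter proof. We write
$\bE^{x}$ for the expectation over trajectories started at $x$ in a fixed
environment, and $\E$ for the expectation over the environment. The assumptions,
and the disorder strength $c_*$, are given in Section~\ref{ss.assumptions}.

\begin{theoremA}[Quenched superdiffusivity]\label{t.main}
Under the assumptions of Section~\ref{ss.assumptions}, set
\[
\Rt(t)\coloneqq\bigl((\nu t)^{2-\gamma}+c_*\gamma^{-1}t^2\bigr)^{\frac1{2(2-\gamma)}}\,.
\]
There exist $\gamma_0(d,c_*)>0$ and $C(d,c_*)<\infty$ such that, if
$\gamma\leq\gamma_0$, then for all $\nu,t>0$ and
$p\in[1,C^{-1}\gamma^{-1}|\log\gamma|^{-2}]$,
\begin{align}
\E\Bigl[\bigl|\bE^{0}[|X_t|^2]-2d\,\Rt(t)^2\bigr|^p\Bigr]^{1/p}
&\leq C\bigl(p^{1/2}\log(2p)+|\log\gamma|^2\bigr)\gamma^{1/2}\,\Rt(t)^2\,,\label{e.main1}\\
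\E\Bigl[\bigl|\bE^{0}[X_t]\bigr|^{2p}\Bigr]^{1/p}
&\leq Cp\log^2(2p)\,\gamma\,\Rt(t)^2\,.\label{e.main2}
\end{align}
\end{theoremA}

In~\cite[Theorem~A]{ABK} the range is $p\leq C^{-1}\gamma^{-1}|\log\gamma|^{-6}$,
and the factors in front of $\Rt(t)^2$ are
$C(p^{1/2}+|\log\gamma|^{1/2})\gamma^{1/2}|\log\gamma|^4$ and
$C(p+|\log\gamma|)\gamma|\log\gamma|^7$. Since $\log(2p)\leq|\log\gamma|$ in our
range, Theorem~\ref{t.main} contains that statement. The paper~\cite{ABK} also
proves an $L^\infty$ estimate for Dirichlet problems and a H\"older estimate
(Theorems~B and~C there). We neither use nor reprove those results.

\subsection{Assumptions on the environment}\label{ss.assumptions}

The assumptions are those of~\cite{ABK}. Let $\gamma\in(0,\frac14]$ and
$\cu_m\coloneqq(-\frac123^m,\frac123^m)^d$. The \emph{shells} $\{\bj_n\}_{n\in\Z}$
are independent random fields of antisymmetric matrices, and $\bj_n$ has the law of
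$3^{\gamma n}\bj_0(3^{-n}\cdot)$. We require the following.
\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} $\bj_0$ is centered and $\R^d$-stationary, and its range of
dependence is $\sqrt d$.
\item\label{J2} $\bj_0\in C^{1,1}_{\rm loc}$ almost surely and, for $t\geq1$,
\[
\P\bigl[\|\bj_0\|_{L^\infty(\cu_0)}+\sqrt d\,\|\nabla\bj_0\|_{L^\infty(\cu_0)}
+d\,\|\nabla^2\bj_0\|_{L^\infty(\cu_0)}>t\bigr]\leq e^{-t^2}\,.
\]
\item\label{J3} The sequences $\{-\bj_n\}$ and $\{R^t\bj_n(R\,\cdot)R\}$ have the
law of $\{\bj_n\}$, for each signed permutation matrix $R$.
\item\label{J4} For some $c_*>0$ and all unit vectors $e$, we have
$\E\bigl[|(\nabla\Delta^{-1}\nabla\cdot(\bj_0e))(0)|^2\bigr]=c_*\log3$.
\end{enumerate}
Here $\nabla\Delta^{-1}\nabla\cdot$ is the orthogonal projection in $L^2(\P)$ onto
centered stationary gradients. We set
\[
\bk_m\coloneqq\sum_{n\leq m}\bj_n\,,\qquad \a_m\coloneqq\nu\Id+\bk_m\,,\qquad
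\bk\coloneqq\bk_0+\sum_{n>0}(\bj_n-\bj_n(0))\,.
\]
Almost surely, these series converge locally uniformly. Adding a constant
antisymmetric matrix to $\bk$ does not change the generator. The transition density
$p_t(x,y)$ of $X$ is the increasing limit of the Dirichlet heat kernels of the cubes
$\cu_K$. We will see that the process does not explode.

\subsection{Outline of the proof}

The argument has three parts.

\begin{enumerate}
\item \textbf{Coarse-graining (Section~\ref{s.det}).} We use one quantity, the
\emph{defect} $\delta(Q;\b,s)$, to compare $\nabla\cdot\b\nabla$ with $s\Delta$ in a
cube $Q$. It controls gradients and fluxes of solutions in $H^{-1/4}$, and it is
stable under smooth antisymmetric perturbations of $\b$.

\item \textbf{Renormalization (Section~\ref{s.RG}).} We show by induction that the
defect of $\a_m$ in $\cu_m$ is of order $\gamma^{1/2}$, for a suitable diffusivity
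$s_m$. As in~\cite{ABK}, the defect contracts when the cube is enlarged and grows
when shells are added. The estimate for adding shells is nonlinear, so each step
loses stochastic integrability.

The main observation is that this loss is easy to repair if the induction hypothesis
concerns $\a_m+\h$ for \emph{every deterministic} smooth antisymmetric $\h$. The
squared defect is subadditive. Given the large shells, the defects of small cubes
have a finite range of dependence, and the hypothesis bounds their conditional
second moments. Burkholder's inequality then bounds a high moment of the defect by
these conditional moments, plus a small multiple of \emph{the same} high moment,
which we absorb (Lemma~\ref{l.moments}).

\item \textbf{The particle (Section~\ref{s.process}).} Let $G$ be the density of
$X_T$, where $T$ is an independent exponential time. We test the equation for $G$
with $|x|^{d-1/2}(1+|x|)^5G$. The resulting estimate controls both the pole and the
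tail of $G$, and it gives the first two moments of $X_T$. Stationarity transfers
these to a fixed time.
\end{enumerate}

\subsection{Relation to earlier work}

The borderline case $\gamma=0$ is treated in~\cite{CHT,CMOW,ABK0}, and annealed
bounds with nonmatching exponents for $\gamma>0$ were obtained in~\cite{KO}. To our
knowledge, the proof in~\cite{ABK} is the only previous proof of the sharp law. The
later paper~\cite{AZ} on this model imports its homogenization estimates
from~\cite{ABK}.

We owe the plan of Section~\ref{s.RG} to~\cite{ABK}: contract the defect, add
shells, and follow $s_m$ by a recurrence over blocks of scales. The test fields in
Lemma~\ref{l.recurrence} are stationary versions of the ones used there. The
quantities of Section~\ref{s.det}, and Lemma~\ref{l.weak} for $g=0$, belong to the
coarse-graining theory of~\cite{AKM,AK}. The dual formula~\eqref{e.dual} goes back
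to variational principles such as those of~\cite{FP}. Lemmas~\ref{l.weak}
and~\ref{l.sens} are variants, with shorter proofs, of estimates
in~\cite[Section~2]{ABK}. Lemma~\ref{l.contraction} is a form of the subadditivity
argument of~\cite{AS}. Spatial averaging is also used to improve moments
in~\cite{ABK1}, for a reversible model, and in~\cite{AZ}. In Section~\ref{s.process}
we use Stampacchia's truncation method~\cite{St}; see~\cite{AADKM} for De~Giorgi
theory under coarse-grained ellipticity. The last step uses the resolvent corrector,
as in~\cite{KV}.

There are two main departures from~\cite{ABK}. Lemma~\ref{l.moments} replaces the
percolation argument and the piecewise affine constructions of Section~3.3 there.
Our Section~\ref{s.process} replaces Sections~4 and~5 there, which contain the
counting of good scales, the excess decay iteration, a second percolation argument
and the chaining of exit times. We invoke no result of the papers just discussed.
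The classical facts that we do use are stated in Appendix~\ref{s.app}.

\subsection{Notation}

Cubes are open and parallel to the axes. A cube $Q$ has center $z_Q$ and side
$\ell_Q$, and $\D_i(Q)$ is its partition into $3^{di}$ equal cubes. We write
$(f)_Q=\fint_Qf$, and $\avg$ for an arithmetic mean. For $f$ defined on $\cu_0$, the
function $(f)_i$ equals $(f)_Q$ on each $Q\in\D_i(\cu_0)$. Function spaces are over
$\cu_0$ unless stated otherwise, and $H^{-1/4}$ is the dual of $H^{1/4}$. The
exponents $r,r'$ are given by
\[
\frac1r=\frac12-\frac3{4d}\,,\qquad\frac1{r'}=\frac12+\frac3{4d}\,.
\]
For a matrix $M$, $|M|$ is the operator norm and
$(\nabla\cdot M)_j=\sum_i\partial_iM_{ij}$. We identify $s$ with $s\Id$. The norm of
$L^p(\P)$ is $\|\cdot\|_p$. We let $\F_n$ be the $\sigma$-field generated by
$\{\bj_i\}_{i>n}$, and put $\E_n\coloneqq\E[\,\cdot\,|\,\F_n]$ and
$L\coloneqq|\log\gamma|$. Constants $C$ depend only on $(d,c_*)$ unless other
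arguments are displayed.

\section{Deterministic estimates}\label{s.det}

In this section, a \emph{coefficient field} is a matrix field $\b$ which is
measurable and locally bounded, and whose symmetric part is $\lambda\Id$ for a
constant $\lambda>0$. No constant $C$ depends on $\lambda$ or on the size of $\b$.

\subsection{The defect}

Let $\A(Q;\b)$ be the space of $u\in H^1(Q)$ with $\nabla\cdot\b\nabla u=0$. For
$u\in H^1(Q)$ and $F\in L^2(Q;\R^d)$, put
\[
\en u_Q^2\coloneqq\fint_Q\lambda|\nabla u|^2\,,\qquad
\|F\|_{Q,\b}\coloneqq\sup\Bigl\{\fint_QF\cdot\nabla u:u\in\A(Q;\b),\ \en u_Q\leq1\Bigr\}\,.
\]
The latter is a Hilbert seminorm. In the notation of~\cite{AK,ABK},
$J(Q,\xi,\zeta)=\frac12\|\zeta-\b^t\xi\|_{Q,\b}^2$.

\begin{definition}
For $s>0$, we define
\begin{gather*}
\sigma(Q;\b)\coloneqq\sum_{i=1}^d\|e_i\|_{Q,\b}^2\,,\qquad
\delta(Q;\b,s)^2\coloneqq\frac1s\sum_{i=1}^d
\Bigl(\|(s-\b^t)e_i\|_{Q,\b}^2+\|(s-\b)e_i\|_{Q,\b^t}^2\Bigr)\,,\\
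\cE(Q;\b,s)\coloneqq\sup_{i\geq0}\,3^{-i/10}\max_{Q'\in\D_i(Q)}\delta(Q';\b,s)\,,\qquad
\Lambda(Q;\b,s)\coloneqq1+\cE(Q;\b,s)\,.
\end{gather*}
\end{definition}

For $u\in\A(Q;\b)$, the definitions give
\begin{equation}\label{e.means}
|(\nabla u)_Q|\leq\sigma(Q;\b)^{1/2}\en u_Q\,,\qquad
|((\b-s)\nabla u)_Q|\leq s^{1/2}\delta(Q;\b,s)\en u_Q\,.
\end{equation}
The defect is unchanged if we transpose $\b$, multiply $\b$ and $s$ by the same
constant, or translate and dilate space. We often use this to arrange $s=1$ and
$Q=\cu_0$.

\begin{lemma}[Basic properties]\label{l.basic}
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\|F\|_{Q,\b}^2\leq\lambda^{-1}\fint_Q|F|^2$. The quantities
$\|F\|_{Q,\b}^2$, $\sigma$ and $\delta^2$ are subadditive: the value on $Q$ is at
most the mean of the values on $\D_i(Q)$.
\item For $\xi,\zeta\in\R^d$, we have
$\|\zeta+\b\xi\|_{Q,\b^t}^2=\|\zeta-\b^t\xi\|_{Q,\b}^2+4\,\xi\cdot\zeta$.
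\item We have $\sigma(Q;\b)=\sigma(Q;\b^t)$ and
$(s\,\sigma(Q;\b))^{1/2}\leq\sqrt d+\delta(Q;\b,s)$.
\item If $\bc$ is a constant antisymmetric matrix and $s'>0$, then
$\|\cdot\|_{Q,\b+\bc}=\|\cdot\|_{Q,\b}$ and
\begin{equation}\label{e.gauge1}
\delta(Q;\b+\bc,s')\leq(s/s')^{1/2}\delta(Q;\b,s)
+(|\bc|+|s-s'|)\bigl(2\sigma(Q;\b)/s'\bigr)^{1/2}\,.
\end{equation}
Consequently,
\begin{equation}\label{e.gauge2}
\delta(Q;\b+\bc,s')\leq W\delta(Q;\b,s)+W-1\,,\qquad
W\coloneqq(1+C|\bc|/s)\,e^{C|\log(s'/s)|}\,,
\end{equation}
and~\eqref{e.gauge2} also holds with $\cE$ in place of $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Cauchy--Schwarz inequality, since solutions restrict to solutions.
Let $L^2_{\rm sol,0}$ be the orthogonal complement of $\nabla H^1(Q)$ in
$L^2(Q;\R^d)$. Then $\nabla\A(Q;\b)$ is the orthogonal complement of
$L^2_{\rm sol,0}+\b^t\nabla H^1_0(Q)$, and therefore
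\begin{equation}\label{e.dual}
\|F\|_{Q,\b}^2=\inf\Bigl\{\lambda^{-1}\fint_Q|F+g-\b^t\nabla\psi|^2:
g\in L^2_{\rm sol,0},\ \psi\in H^1_0(Q)\Bigr\}\,.
\end{equation}
For $P=\xi+\nabla\psi$ and $\Gamma=\zeta+g$, we have
$|\Gamma+\b P|^2-|\Gamma-\b^tP|^2=4\lambda\,\Gamma\cdot P$ and
$(\Gamma\cdot P)_Q=\xi\cdot\zeta$. Taking infima proves (ii).

The first claim of (iii) is (ii) with $\xi=0$. For the second, write
$2se_i=(s-\b^t)e_i+(s+\b^t)e_i$ and note that
$\|(s+\b^t)e_i\|_{Q,\b}^2=4s+\|(s-\b)e_i\|_{Q,\b^t}^2$ by (ii).

Finally, $\A(Q;\b+\bc)=\A(Q;\b)$, and $\sum_i\|Me_i\|_{Q,\b}^2\leq|M|^2\sigma(Q;\b)$
for a constant matrix $M$. The triangle inequality gives~\eqref{e.gauge1}.
Then~\eqref{e.gauge2} follows from (iii) and the inequality
$1+C(e^x-1)\leq e^{Cx}$, valid for $x\geq0$ and $C\geq1$.
\end{proof}

\subsection{Weak norms of gradients and fluxes}

\begin{lemma}[Coarse-grained Poincar\'e inequality]\label{l.weak}
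Let $\cE=\cE(\cu_0;\b,1)$ and $\Lambda=1+\cE$. If $u\in H^1(\cu_0)$ solves
$-\nabla\cdot\b\nabla u=g\in L^2(\cu_0)$, and
$M\coloneqq\en u+\Lambda\|g\|_{L^{r'}}$, then
\begin{gather*}
\|(\b-1)\nabla u\|_{H^{-1/4}}\leq C\cE M\,,\\
\|\nabla u\|_{H^{-1/4}}+\|\b\nabla u\|_{H^{-1/4}}+\|u-(u)_{\cu_0}\|_{H^{3/4}}\leq C\Lambda M\,.
\end{gather*}
\end{lemma}

\begin{proof}
By~\eqref{e.necas}, it suffices to estimate $\nabla u$ and $(\b-1)\nabla u$.

\emph{Step 1.} Suppose that $y\in H^1(\cu_0)$ belongs to $\A(Q;\b)$ for each
$Q\in\D_n(\cu_0)$. By~\eqref{e.means} and Lemma~\ref{l.basic}(iii), for $i\geq n$,
\begin{equation}\label{e.haar.sol}
\|(\nabla y)_i\|_{L^2}\leq C3^{i/10}\Lambda\en y\,,\qquad
\|((\b-1)\nabla y)_i\|_{L^2}\leq3^{i/10}\cE\en y\,.
\end{equation}
Hence~\eqref{e.haar} gives
\begin{equation}\label{e.piecewise}
\|\nabla y\|_{H^{-1/4}}\leq C3^{n/10}\Lambda\en y\,,\qquad
\|(\b-1)\nabla y\|_{H^{-1/4}}\leq C3^{n/10}\cE\en y\,.
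\end{equation}

\emph{Step 2.} Let $w_n$ solve $-\nabla\cdot\b\nabla w_n=g$ in each cube of
$\D_n(\cu_0)$, with zero boundary values on each cube. The usual Poincar\'e
inequality shows that $w_n\to0$ in $H^1$. For $n\geq1$, the function
$y_n\coloneqq w_{n-1}-w_n$ is as in Step~1, and $(\nabla y_n)_{n-1}=0$.
By~\eqref{e.haar}--\eqref{e.interp} and~\eqref{e.haar.sol},
\[
\|y_n\|_{L^r}\leq C\|\nabla y_n\|_{H^{-1/4}}\leq C3^{-3n/20}\Lambda\en{y_n}\,.
\]
Let $M_n\coloneqq\sup_{i\geq n}\en{w_i}$, which is finite. For $i\geq n$, we have
\[
\en{w_i}^2=\int gw_i\leq\|g\|_{L^{r'}}\sum_{l>i}\|y_l\|_{L^r}
\leq C3^{-3n/20}\Lambda\|g\|_{L^{r'}}M_n\,.
\]
Thus $M_n\leq C3^{-3n/20}\Lambda\|g\|_{L^{r'}}$. Now apply~\eqref{e.piecewise} to
each term of $u=(u-w_0)+\sum_{n\geq1}y_n$. The bounds are summable because
$\frac1{10}<\frac3{20}$.
\end{proof}

\subsection{Sensitivity to antisymmetric perturbations}

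\begin{lemma}[Sensitivity]\label{l.sens}
Let $\h\in C^{1,1}(\overline\cu_0)$ be antisymmetric. Put
$\Lambda\coloneqq\Lambda(\cu_0;\b,1)+\Lambda(\cu_0;\b+\h,1)$ and
$\rho\coloneqq\Lambda^2\|\h\|_{C^{1,1}}$. For all $\xi,\zeta\in\R^d$,
\begin{equation}\label{e.sens1}
\|\zeta-(\b+\h)^t\xi\|_{\cu_0,\b+\h}
\leq(1+C\rho^{1/2}+C\rho)\|\zeta-\b^t\xi\|_{\cu_0,\b}+C\Lambda\rho|\xi|\,.
\end{equation}
In particular,
\begin{equation}\label{e.sens2}
\delta(\cu_0;\b+\h,1)\leq C\delta(\cu_0;\b,1)+C\Lambda^3\|\h\|_{C^{1,1}}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in\A(\cu_0;\b+\h)$ with $\en u=1$. For $\psi\in H^1_0$, antisymmetry gives
$\int\nabla\psi\cdot\h\nabla u=-\int\psi\,(\nabla\cdot\h)\cdot\nabla u$. By
Lemma~\ref{l.weak} and~\eqref{e.necas},
\begin{equation}\label{e.bilinear}
\Bigl|\int(\xi+\nabla\psi)\cdot\h\nabla u\Bigr|
\leq C\Lambda\|\h\|_{C^{1,1}}\bigl(|\xi|+\|\nabla\psi\|_{H^{-1/4}}\bigr)\,.
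\end{equation}
Choose $v\in\A(\cu_0;\b)$ with $w\coloneqq u-v\in H^1_0$. Using~\eqref{e.bilinear},
and applying Lemma~\ref{l.weak} to $u$ and to $v$ separately, we find
\[
\en w^2=\int\nabla w\cdot\b\nabla u=-\int\nabla w\cdot\h\nabla u
\leq C\rho(1+\en v)\leq C\rho(2+\en w)\,.
\]
Therefore $\en v\leq1+C\rho^{1/2}+C\rho$.

Next choose $y\in\A(\cu_0;\b^t)$ with boundary values $\xi\cdot x$. Then
$\en y^2=\int\xi\cdot\b^t\nabla y\leq C\Lambda|\xi|\en y$, and so
$\|\nabla y\|_{H^{-1/4}}\leq C\Lambda^2|\xi|$. The equations for $u$, $y$ and $v$
give, respectively,
\[
\int\xi\cdot(\b+\h)\nabla u=\int\nabla y\cdot(\b+\h)\nabla u\,,\qquad
\int\nabla y\cdot\b\nabla u=\int\nabla y\cdot\b\nabla v=\int\xi\cdot\b\nabla v\,.
\]
Since also $\int\nabla u=\int\nabla v$, we obtain
\[
\int(\zeta-(\b+\h)^t\xi)\cdot\nabla u=\int(\zeta-\b^t\xi)\cdot\nabla v-\int\nabla y\cdot\h\nabla u\,.
\]
By~\eqref{e.bilinear}, the last term has size at most $C\Lambda\rho|\xi|$. This
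proves~\eqref{e.sens1}. For~\eqref{e.sens2}, apply it to $(\b,\h)$ and to
$(\b^t,-\h)$ with $\xi=\zeta=e_i$, and use $\delta(\cu_0;\b,1)\leq\Lambda$.
\end{proof}

\section{The renormalization group induction}\label{s.RG}

In this section we define the running diffusivity $s_m$, compute it, and bound the
defect at every scale. The result is Proposition~\ref{p.RG}.

\subsection{The running diffusivity and the induction hypothesis}

Put
\[
V_m\coloneqq2c_*(\log3)\sum_{n\leq m}3^{2\gamma n}\,,\qquad
\nu_m\coloneqq(\nu^2+V_m)^{1/2}\,,\qquad \ep\coloneqq2(\gamma/c_*)^{1/2}\,,
\]
and note that
\begin{equation}\label{e.V}
c_*\gamma^{-1}3^{2\gamma m}\leq V_m\leq(1+C\gamma)c_*\gamma^{-1}3^{2\gamma m}\,.
\end{equation}
By the cubic symmetry in~\ref{J3}, the quadratic form
$\E\|\zeta-\a_m^t\xi\|_{\cu_n,\a_m}^2$ is a linear combination of $|\xi|^2$,
$|\zeta|^2$ and $\xi\cdot\zeta$. Since $\a_m^t$ has the law of $\a_m$,
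Lemma~\ref{l.basic}(ii) determines the last coefficient:
\begin{equation}\label{e.annealed}
\E\|\zeta-\a_m^t\xi\|_{\cu_n,\a_m}^2=\alpha_{n,m}|\xi|^2+\beta_{n,m}^{-1}|\zeta|^2-2\,\xi\cdot\zeta\,.
\end{equation}
This form is nonnegative, so $\beta_{n,m}\leq\alpha_{n,m}$. By subadditivity and
stationarity, $\alpha_{n,m}$ is nonincreasing in $n$ and $\beta_{n,m}$ is
nondecreasing. We define $s_m\coloneqq\lim_{n\to\infty}\beta_{n,m}$. With the first
bound of Lemma~\ref{l.basic}(i), we get, for all $n$ and $m$,
\begin{gather}
\nu\leq\beta_{n,m}\leq s_m\leq\alpha_{n,m}\leq\nu+C\nu^{-1}V_m\,,\label{e.order}\\
\E\,\delta(\cu_n;\a_m,s_m)^2
=2d\Bigl(\frac{\alpha_{n,m}}{s_m}-1\Bigr)+2d\Bigl(\frac{s_m}{\beta_{n,m}}-1\Bigr)\,.\label{e.gap}
\end{gather}

We measure an antisymmetric field $\h$, on a cube $Q$ of side $3^m$, by
\[
[\h]_Q\coloneqq3^{-\gamma m}\bigl(|\h(z_Q)|+3^m\|\nabla\h\|_{L^\infty(Q)}+9^m\|\nabla^2\h\|_{L^\infty(Q)}\bigr)\,.
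\]
If $Q'\subseteq Q$ has side $3^{m-i}$ and $q\geq1$, then $3^{1-\gamma}\geq2$
and~\ref{J2} give
\begin{equation}\label{e.shell}
[\h-\h(z_{Q'})]_{Q'}\leq2^{-i}[\h]_Q\,,\qquad
\|\h\|_{L^\infty(Q)}\leq C3^{\gamma m}[\h]_Q\,,\qquad
\|[\bj_m]_Q\|_q\leq Cq^{1/2}\,.
\end{equation}

\begin{definition}[Induction hypothesis]
Given $A,B\geq1$ and $m\in\Z$, we consider two statements.
\begin{itemize}
\item[$(\mathrm D_m)$] We have $\frac12\nu_m\leq s_m\leq2\nu_m$ and
$|\log(s_m/s_{m-1})|\leq\ep$.
\item[$(\mathrm H_m)$] For every deterministic antisymmetric
$\h\in C^{1,1}(\overline\cu_m)$,
\[
1+\|\delta(\cu_m;\a_m+\h,s_m)\|_2\leq\exp\bigl(\ep(A+B[\h]_{\cu_m})\bigr)\,.
\]
\end{itemize}
\end{definition}

By~\eqref{e.V}, the statement $(\mathrm D_m)$ implies $3^{\gamma m}\leq\ep s_m$.
Thus $\ep$ bounds the size of one shell relative to the running diffusivity.

\begin{proposition}\label{p.RG}
There exist $A,B,C<\infty$ and $\gamma_0>0$, depending only on $(d,c_*)$, such that
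for $\gamma\leq\gamma_0$ and all $m\in\Z$, the statements $(\mathrm D_m)$ and
$(\mathrm H_m)$ hold, and
\begin{equation}\label{e.sm}
|s_m^2-\nu_m^2|\leq C\gamma^{1/2}L^2\nu_m^2\,.
\end{equation}
\end{proposition}

The constant $B=B(d)$ is fixed in Step~3 of Section~\ref{ss.close}, by a computation
that uses none of the next three lemmas. The constant $A$ is chosen last. Until
then, \emph{the constants $C$ do not depend on $A$}, while $\gamma$ is assumed small
in terms of $(d,c_*,A)$.

\subsection{From the second moment to high moments}

\begin{lemma}[Improvement of integrability]\label{l.moments}
Assume $(\mathrm D_n)$ for $n\leq m$ and $(\mathrm H_n)$ for $n<m$. Let
$\kappa\geq1$, and let $\h$ be an $\F_m$-measurable antisymmetric field with
$\|[\h]_{\cu_m}\|_q\leq\kappa q^{1/2}$ for all $q\geq1$. If $p\geq20d$ and
$\eta\coloneqq\ep(A+\kappa p^{1/2}\log p)\leq1$, then
\[
\|\cE(\cu_m;\a_m+\h,s_m)\|_p\leq C\eta\,.
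\]
The same bound holds for $\cE(\cu_n;\a_m,s_m)$ for every $n\geq m$.
\end{lemma}

\begin{proof}
Let $\b\coloneqq\a_m+\h$. For $Q\in\D_{m-n}(\cu_m)$, put
\[
\bc_Q\coloneqq(\b-\a_n)(z_Q)\,,\qquad
X(Q)\coloneqq\delta(Q;\b-\bc_Q,s_n)^2\,,\qquad Y(Q)\coloneqq s_n\sigma(Q;\b)\,.
\]
Let $X_*\coloneqq\sup_Q\|X(Q)\|_p$ and $Y_*\coloneqq\sup_Q\|Y(Q)\|_{2p}$, with the
suprema over all these cubes and all $n\leq m$. Both are finite. This follows from
the first bound of Lemma~\ref{l.basic}(i), since $\nu\leq s_n\leq2\nu_m$ and each
moment of $\b(x)-\bc_Q$ is bounded uniformly in $x$ and $Q$.

\emph{Step 1. Conditional means.} The field
$\b-\a_n-\bc_Q=\h+\sum_{n<i\leq m}\bj_i-\bc_Q$ is $\F_n$-measurable, and hence
independent of $\a_n$. Summing~\eqref{e.shell} over the shells shows that
$\Xi\coloneqq[\b-\a_n-\bc_Q]_Q$ satisfies $\|\Xi\|_q\leq C\kappa q^{1/2}$ for all
$q\geq1$. In particular, $\|e^{\ep B\Xi}\|_{8p}\leq C\exp(C\ep^2\kappa^2p)\leq C$.
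For $n<m$, stationarity and $(\mathrm H_n)$ give
\[
\E_nX(Q)\leq\bigl(e^{\ep(A+B\Xi)}-1\bigr)^2\leq\ep^2(A+B\Xi)^2e^{2\ep(A+B\Xi)}\,.
\]
Since $Y\leq C(1+X)$ by Lemma~\ref{l.basic}(iii), we conclude that
\begin{equation}\label{e.cond}
\|\E_nX(Q)\|_{2p}\leq C\eta^2\,,\qquad\|\E_nY(Q)\|_{2p}\leq C\qquad(n<m)\,.
\end{equation}

\emph{Step 2. Absorption.} Let $N\coloneqq\lceil\log_3p\rceil+N_0$, where the
integer $N_0(d)$ is chosen below. For small $\gamma$ we have $\ep N\leq2$, and so
$|\log(s_n/s_{n-N})|\leq2$. Let $Q$ have side $3^n$ with $n\leq m$, and let $Q'$
range over $\D_N(Q)$.

Given $\F_{n-N}$, the variables $X(Q')$ and $Y(Q')$ depend only on the restriction
of $\a_{n-N}$ to $Q'$. By~\ref{J1}, the cubes $Q'$ split into $C(d)$ classes, within
each of which these restrictions are independent. In each class the variables,
minus their conditional means, are therefore martingale differences.
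By~\eqref{e.burk}, for $Z\in\{X,Y\}$ and $q\in\{p,2p\}$,
\begin{equation}\label{e.conc}
\Bigl\|\avg_{Q'}Z(Q')\Bigr\|_q\leq\max_{Q'}\|\E_{n-N}Z(Q')\|_q+C3^{-N_0}\max_{Q'}\|Z(Q')\|_q\,,
\end{equation}
where we used $q3^{-dN/2}\leq2\cdot3^{-N_0}$. Subadditivity and~\eqref{e.gauge1} give
\begin{equation}\label{e.subadd}
Y(Q)\leq C\avg_{Q'}Y(Q')\,,\qquad
X(Q)\leq C\avg_{Q'}X(Q')+C\avg_{Q'}\bigl(\Theta_{Q'}^2Y(Q')\bigr)\,,
\end{equation}
where $\Theta_{Q'}\coloneqq s_n^{-1}(|\bc_{Q'}-\bc_Q|+|s_n-s_{n-N}|)$. The constants
in the last two displays do not depend on $N_0$. We fix $N_0$ so that their product
is at most $\frac123^{N_0}$.

By~\eqref{e.cond}--\eqref{e.subadd}, $Y_*\leq C+\frac12Y_*$, and thus $Y_*\leq C$. Next,
\[
\bc_{Q'}-\bc_Q=(\b-\a_n-\bc_Q)(z_{Q'})+\sum_{n-N<i\leq n}\bj_i(z_{Q'})\,,
\]
so $\|\Theta_{Q'}\|_{4p}\leq C\ep N\kappa p^{1/2}\leq C\eta$ by~\eqref{e.shell}.
H\"older's inequality now gives $X_*\leq C\eta^2+\frac12X_*+C\eta^2Y_*$. Thus
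$X_*\leq C\eta^2$.

\emph{Step 3. Union bound.} For $Q\in\D_i(\cu_m)$, we use~\eqref{e.gauge2} to pass
from $(\b-\bc_Q,s_{m-i})$ to $(\b,s_m)$. Since $\|\bc_Q\|_{2p}\leq C(1+i)\eta s_m$,
we have $\|W-1\|_{2p}\leq C(1+i)e^{C\ep i}\eta$. Hence
\begin{equation}\label{e.onecube}
\|\delta(Q;\b,s_m)\|_p\leq C(1+i)e^{C\ep i}\eta\,.
\end{equation}
As $d/p\leq\frac1{20}$ and $\ep$ is small,
\[
\|\cE(\cu_m;\b,s_m)\|_p\leq C\eta\sum_{i\geq0}3^{-i/10}3^{di/p}(1+i)e^{C\ep i}\leq C\eta\,.
\]
If $\h=0$ and $n\geq m$, then~\eqref{e.onecube} also holds for $Q\in\D_i(\cu_n)$.
This follows from stationarity when $\ell_Q\leq3^m$, and then from subadditivity
when $\ell_Q>3^m$. The same sum proves the last assertion.
\end{proof}

\subsection{The increments of the diffusivity}

\begin{lemma}[Approximate recurrence]\label{l.recurrence}
Assume $(\mathrm D_n)$ and $(\mathrm H_n)$ for $n\leq l$. If
$l<m\leq l+\gamma^{-1/2}L$, then
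\[
|s_m^2-s_l^2-(V_m-V_l)|\leq C\gamma L^2s_l^2\,.
\]
\end{lemma}

\begin{proof}
Put $\b\coloneqq s_l^{-1}\a_l(3^l\cdot)$,
$\h\coloneqq s_l^{-1}(\bk_m-\bk_l)(3^l\cdot)$ and $\tau\coloneqq s_m/s_l$. The fields
$\b$ and $\h$ are independent. By~\eqref{e.burk} and~\eqref{e.shell},
\begin{equation}\label{e.hsize}
\|\h(0)\|_8^2\leq C\ep^2(m-l)\leq C\gamma^{1/2}L\,,\qquad
\bigl\|\|\nabla\h\|_{C^{0,1}(\cu_0)}\bigr\|_8\leq C\ep\,.
\end{equation}
Let $\psi$ be a scalar field and $S$ an antisymmetric matrix field. Assume that both
are stationary functions of $\h$ with finite eighth moments. Let
$P\coloneqq\xi+\nabla\psi$ and $\Gamma\coloneqq\zeta+\nabla\cdot S$, and assume that
$P$, $\Gamma$, $\nabla P$ and $\nabla\Gamma$ are bounded by $C$ in $L^8(\P)$. In
Steps~1 and~2 we show that
\begin{equation}\label{e.test}
\tau|\xi|^2+\tau^{-1}|\zeta|^2-2\,\xi\cdot\zeta\leq\E|\Gamma+\h P-P|^2+C\gamma L^2\,.
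\end{equation}

\emph{Step 1. Reduction to a small cube.} Let $F\coloneqq\Gamma-(\b+\h)^tP$. Multiply
$\psi$ and $S$ by a cutoff function which is supported in $\cu_K$ and equals one at
distance at least one from $\partial\cu_K$. Using the products in~\eqref{e.dual}, we
see that
\[
\E\|F-(\zeta-(\b+\h)^t\xi)\|_{\cu_K,\b+\h}^2\to0\qquad\text{as }K\to\infty\,,
\]
since only a boundary layer contributes. By~\eqref{e.annealed}, \eqref{e.order},
subadditivity and stationarity, the left side of~\eqref{e.test} is therefore at most
$\E\|F\|_{Q,\b+\h}^2$, where
\[
Q\coloneqq\cu_{-N}\,,\qquad N\coloneqq\lceil2|\log_3\gamma|\rceil\,.
\]

\emph{Step 2. Freezing the slow fields.} Put $\bc\coloneqq\h(0)$,
$\tilde\b\coloneqq\b+\h-\bc$ and $\Lambda\coloneqq\Lambda(Q;\b,1)+\Lambda(Q;\tilde\b,1)$.
Apply Lemma~\ref{l.moments} to these two fields, at scale $l-N$ and with $p=20d$.
By~\eqref{e.shell}, we may take $\kappa=CN$. Then use~\eqref{e.gauge2} to replace
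$s_{l-N}$ by $s_l$. Since $A\leq N$ for small $\gamma$, we get
\begin{equation}\label{e.smallcube}
\|\Lambda\|_{40}\leq C\,,\qquad\E\,\delta(Q;\b,1)^2\leq C\gamma L^2\,.
\end{equation}
Let $\bar P\coloneqq(P)_Q$ and $\bar\Gamma\coloneqq(\Gamma+\h P)_Q$, and write
\[
F=(\bar\Gamma-\tilde\b^t\bar P)+(\Gamma+\bc P-\bar\Gamma)-\tilde\b^t(P-\bar P)\,.
\]
Dilate $Q$ to $\cu_0$. By the usual Poincar\'e inequality and~\eqref{e.hsize}, the
$H^1$ norms of $P-\bar P$ and $\Gamma+\bc P-\bar\Gamma$ are then at most $C3^{-N}$ in
$L^4(\P)$. The $C^{1,1}$ norm of $\h-\bc$ is at most $C3^{-N}$ in $L^8(\P)$.

We bound the last two terms of $F$ by Lemma~\ref{l.weak}, and the first term
by~\eqref{e.sens1}. Using
$\|\bar\Gamma-\b^t\bar P\|_{Q,\b}\leq C\Lambda(|\bar\Gamma|+|\bar P|)$ and H\"older's
inequality, we obtain
\[
\|F\|_{Q,\b+\h}=\|F\|_{Q,\tilde\b}\leq\|\bar\Gamma-\b^t\bar P\|_{Q,\b}+R\,,\qquad
\|R\|_2\leq C3^{-N/2}\leq C\gamma\,.
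\]
The pair $(\bar P,\bar\Gamma)$ is independent of $\b$.
By~\eqref{e.annealed}--\eqref{e.gap} and~\eqref{e.smallcube},
\[
\E\|\bar\Gamma-\b^t\bar P\|_{Q,\b}^2\leq\E|\bar\Gamma-\bar P|^2+C\gamma L^2\,.
\]
Jensen's inequality and stationarity now give~\eqref{e.test}.

\emph{Step 3. The test fields.} Fix a unit vector $e$, and let
$Z\coloneqq\nabla\Delta^{-1}\nabla\cdot(\h e)$. By~\ref{J4}, scaling and the
independence of the shells,
\[
x\coloneqq\E|Z|^2=\E[Z\cdot\h e]=\frac{V_m-V_l}{2s_l^2}\leq C\gamma^{1/2}L\,.
\]
For $\mu>0$, let $\chi\coloneqq(\mu-\Delta)^{-1}(\h e)$, $\psi\coloneqq-\nabla\cdot\chi$
and $S_{ij}\coloneqq\partial_i\chi_j-\partial_j\chi_i$. Then
$\nabla\cdot S=\nabla\psi-\h e+\mu\chi$. The field $\mu\chi$ is a spatial average of
$\h e$, and it tends to zero in $L^2(\P)$ as $\mu\to0$, by~\ref{J1}. By the spectral
theorem, $\nabla\psi\to Z$ in $L^2(\P)$. Since $\Delta\chi=\mu\chi-\h e$, the
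estimate~\eqref{e.CZ} gives
\[
\|\nabla^2\chi\|_8\leq C\|\h\|_8\,,\qquad\|\nabla^3\chi\|_8\leq C\|\nabla\h\|_8\,.
\]
These fields are thus admissible, uniformly in $\mu$, and the convergence also holds
in $L^4(\P)$. Letting $\mu\to0$, we may use~\eqref{e.test} with
$(P,\Gamma)=(e,Z-\h e)$ and with $(P,\Gamma)=(Z,e)$. As $\E[e\cdot\h Z]=-x$, this gives
\[
\tau\leq1+x+C\gamma L^2\,,\qquad\tau^{-1}\leq1-x+\E|\h Z|^2+C\gamma L^2\,.
\]
By~\eqref{e.hsize}, $\E|\h Z|^2\leq C\gamma L^2$. Since $\tau\geq2-\tau^{-1}$, we get
$|\tau-1-x|\leq C\gamma L^2$. Hence $|\tau^2-1-2x|\leq C\gamma L^2$, as claimed.
\end{proof}

\subsection{Contraction above the cutoff scale}

\begin{lemma}[Contraction]\label{l.contraction}
For each $\theta>0$ there is an integer $N(\theta,d,c_*)\geq1$ such that, if
$(\mathrm D_n)$ and $(\mathrm H_n)$ hold for $n\leq l$, then
\[
\E\,\delta(\cu_{l+N};\a_l,s_l)^2\leq(\theta+C\ep A)(\ep A)^2\,.
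\]
\end{lemma}

\begin{proof}
Put $\eta\coloneqq\ep A$, $\b\coloneqq s_l^{-1}\a_l$, $\lambda\coloneqq\nu/s_l$ and
$F\coloneqq(1-\b^t)e_1$. By Lemma~\ref{l.moments},
$\|\cE(\cu_n;\b,1)\|_{40}\leq C\eta$ for $n\geq l$. The sequence
\[
g_n\coloneqq\E\|F\|_{\cu_n,\b}^2=(2d)^{-1}\E\,\delta(\cu_n;\b,1)^2
\]
is nonincreasing, and $g_l\leq C\eta^2$. Let $N=2N_1N_2$, with $N_1,N_2$ to be
chosen. By the pigeonhole principle, there is $n\in[l,l+N]$ with
$g_n-g_{n+2N_1}\leq C\eta^2/N_2$. It suffices to bound this $g_n$.

Dilate $\cu_{n+2N_1}$ to $\cu_0$, and write $\delta,\Lambda$ for the quantities of
this cube. For a cube $Q$, let $v_Q\in\A(Q;\b)$ be the function of mean zero such that
\[
\fint_Q\lambda\nabla v_Q\cdot\nabla u=\fint_QF\cdot\nabla u\qquad\text{for all }u\in\A(Q;\b)\,.
\]
Then $\en{v_Q}_Q=\|F\|_{Q,\b}$. Let $v\coloneqq v_{\cu_0}$, so that $\en v\leq\delta$.
Let $U$ be the vector field equal to $\nabla v_Q$ on each $Q\in\D_{2N_1}(\cu_0)$. We
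have $\int\lambda U\cdot\nabla v=\int F\cdot\nabla v=\en v^2$, and therefore
\begin{equation}\label{e.tau}
\tau^2\coloneqq\int\lambda|\nabla v-U|^2\qquad\text{satisfies}\qquad
\E\tau^2=g_n-g_{n+2N_1}\leq C\eta^2/N_2\,.
\end{equation}

\emph{Step 1. The gradient of $v$ is weakly small.} Let $Q\in\D_{2N_1}(\cu_0)$. The
number $\zeta\cdot(\nabla v_Q)_Q$ is the inner product of $\zeta$ and $F$ for the
seminorm $\|\cdot\|_{Q,\b}$. Polarizing~\eqref{e.annealed} gives
$\E(\nabla v_Q)_Q=(s_l/\beta_{n,l}-1)e_1$, which has size at most $C\eta^2$
by~\eqref{e.gap}. By~\eqref{e.means}, $\E|(\nabla v_Q)_Q|^2\leq C\eta^2$. Since
$n\geq l$, each $v_Q$ is independent of all but $C(d)$ of the others. Hence
\begin{equation}\label{e.U}
\E\|(U)_{N_1}\|_{L^2}^2\leq C3^{-dN_1}\eta^2+C\eta^4\,.
\end{equation}
Applying~\eqref{e.means} to $v-v_Q\in\A(Q;\b)$ gives
$\|(\nabla v-U)_{2N_1}\|_{L^2}\leq C3^{N_1}\Lambda\tau$. By Jensen's inequality, the
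same bound holds for $(\nabla v-U)_{N_1}$. With~\eqref{e.haar}
and~\eqref{e.haar.sol}, we get
\begin{equation}\label{e.vweak}
\|\nabla v\|_{H^{-1/4}}\leq\|(U)_{N_1}\|_{L^2}+C3^{N_1}\Lambda\tau+C3^{-N_1/10}\Lambda\delta\,.
\end{equation}

\emph{Step 2. The interior energy is small.} Fix a nonnegative
$\varphi\in C_c^\infty(\cu_0)$ equal to one on $\cu_{-1}$. Test the equation for $v$
with $\varphi v$. By Lemma~\ref{l.weak} and~\eqref{e.necas},
\[
\int\varphi\lambda|\nabla v|^2=-\int v\nabla\varphi\cdot\b\nabla v
\leq C\Lambda\delta\|\nabla v\|_{H^{-1/4}}\,.
\]
By stationarity, $3^{-d}g_n=\E\int_{\cu_{-1}}\lambda|U|^2$.
Using~\eqref{e.tau}--\eqref{e.vweak} and $\|\Lambda^2\delta\|_2\leq C\eta$, we
conclude that
\[
g_n\leq C\,\E\tau^2+C\,\E\bigl[\Lambda\delta\|\nabla v\|_{H^{-1/4}}\bigr]
\leq C\eta^2\bigl(3^{-N_1/10}+3^{N_1}N_2^{-1/2}+\eta\bigr)\,.
\]
Choose $N_1$ large, and then $N_2$ large, in terms of $\theta$.
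\end{proof}

\subsection{Closing the induction}\label{ss.close}

\begin{proof}[Proof of Proposition~\ref{p.RG}]
We abbreviate $[\h]=[\h]_{\cu_m}$.

\emph{Step 1. The base case.} As $m\to-\infty$, we have $s_m\to\nu$
by~\eqref{e.order}. The first bound of Lemma~\ref{l.basic}(i) gives
\[
\|\delta(\cu_m;\a_m+\h,s_m)\|_2\leq C\nu^{-1}\bigl(s_m-\nu+V_m^{1/2}+3^{\gamma m}[\h]\bigr)\,.
\]
So $(\mathrm D_m)$ and $(\mathrm H_m)$ hold for all sufficiently negative $m$. We now
fix $m$, assume both statements at all scales $n<m$, and prove them at scale $m$.

\emph{Step 2. Proof of~\eqref{e.sm} and $(\mathrm D_m)$.} Let $m_0$ be the largest
integer with $V_{m_0}\leq\gamma\nu^2$. By~\eqref{e.order},
$|s_n^2-\nu_n^2|\leq C\gamma\nu^2$ for $n\leq m_0$. This proves~\eqref{e.sm} if
$m\leq m_0$. Otherwise, let $H\coloneqq\lfloor\gamma^{-1/2}L\rfloor$ and
$J\coloneqq\lceil(m-m_0)/H\rceil$. Summing Lemma~\ref{l.recurrence} over blocks of
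length $H$ gives
\[
|s_m^2-\nu_m^2|\leq C\gamma\nu^2+C\gamma L^2\sum_{i=1}^J(\nu^2+V_{m-iH})
\leq C\gamma L^2\Bigl(J\nu^2+\frac{V_m}{\gamma H}\Bigr)\,.
\]
Since $3^{2\gamma(m-m_0-1)}\leq V_m/(\gamma\nu^2)$, we have
$\gamma HJ\leq C(L+V_m/\nu^2)$. The right side is thus at most $CL^3H^{-1}\nu_m^2$,
which proves~\eqref{e.sm}. Lemma~\ref{l.recurrence} with $l=m-1$ gives
$|\log(s_m/s_{m-1})|\leq C\gamma L^2$. For small $\gamma$, these two bounds imply
$(\mathrm D_m)$.

\emph{Step 3. Proof of $(\mathrm H_m)$ for large $\h$.} Here it is enough to
subdivide once. Let $\h'\coloneqq\h+\bj_m$ and $Q\in\D_1(\cu_m)$.
By~\eqref{e.gauge2}, \eqref{e.shell} and $(\mathrm D_m)$, there is $C_0(d)\geq1$ with
\[
1+\delta(Q;\a_m+\h,s_m)\leq e^{C_0\ep(1+[\h'])}
\bigl(1+\delta(Q;\a_{m-1}+\h'-\h'(z_Q),s_{m-1})\bigr)\,.
\]
We fix $B\coloneqq4C_0$. Since $[\h'-\h'(z_Q)]_Q\leq\frac12[\h']$, conditioning on
$\bj_m$ and applying $(\mathrm H_{m-1})$ yields
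\[
1+\E_{m-1}\bigl[\delta(Q;\a_m+\h,s_m)^2\bigr]^{1/2}
\leq\exp\bigl(\ep(A+C_0+\tfrac34B[\h])\bigr)\,e^{\ep B[\bj_m]}\,.
\]
By~\eqref{e.shell}, $\|e^{\ep B[\bj_m]}-1\|_2\leq C(d)\ep$. Taking $L^2(\P)$ norms and
using subadditivity, we get
\[
1+\|\delta(\cu_m;\a_m+\h,s_m)\|_2\leq\exp\bigl(\ep(A+C_1(d)+\tfrac34B[\h])\bigr)\,.
\]
This is the required bound if $[\h]\geq K\coloneqq1+4C_1/B$.

\emph{Step 4. Proof of $(\mathrm H_m)$ for $[\h]\leq K$.} Let $N=N(\theta)$ be given
by Lemma~\ref{l.contraction}, and assume that $\ep N\leq1$. Put $l\coloneqq m-N$ and
$\h'\coloneqq\h+\bk_m-\bk_l$. Covering $\cu_m$ by smaller cubes and
using~\eqref{e.shell}, we find $\|[\h']\|_4\leq C(N)$. By Lemma~\ref{l.moments} at the
scales $l$ and $m$, and by~\eqref{e.gauge2},
\[
\|\Lambda(\cu_m;\a_l,s_l)\|_{12}+\|\Lambda(\cu_m;\a_m+\h,s_l)\|_{12}\leq C\,.
\]
Note that Lemma~\ref{l.moments} at scale $m$ does not require $(\mathrm H_m)$. Now
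apply~\eqref{e.sens2} to the rescaled fields $s_l^{-1}\a_l$ and $s_l^{-1}\h'$, and
use~\eqref{e.gauge2} to replace $s_l$ by $s_m$. With Lemma~\ref{l.contraction}, this gives
\begin{align*}
\|\delta(\cu_m;\a_m+\h,s_m)\|_2&\leq C\|\delta(\cu_m;\a_l,s_l)\|_2+C(N)\ep\\
&\leq C_2(\theta+\ep A)^{1/2}\ep A+C_3(N)\ep\,,
\end{align*}
where $C_2$ does not depend on $\theta$, $N$ or $A$. Choose
$\theta\coloneqq(8C_2^2)^{-1}$, which fixes $N$. Then choose $A\coloneqq1+2C_3(N)$.
Finally, choose $\gamma_0$ so small that $\ep A\leq\theta$ and all the earlier
smallness conditions hold. The right side is then at most $\ep A$, which proves
$(\mathrm H_m)$.
\end{proof}

\section{The displacement of the particle}\label{s.process}

We first estimate the displacement at an exponential time, for a fixed coefficient
field. We then combine this with Proposition~\ref{p.RG} to prove Theorem~\ref{t.main}.

\subsection{A weighted energy estimate for the Green function}

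Let $\W$ consist of the cubes $z+\cu_0$ with $z\in\Z^d\setminus\{0\}$, together with
the noncentral cubes of $\D_1(\cu_n)$ for all $n\leq0$. Up to a null set, these cubes
partition $\R^d$. On each of them, $|x|$ is comparable to $|z_Q|$, and
$|z_Q|\geq\ell_Q$. Put
\[
\omega_Q\coloneqq(1+|z_Q|)/\ell_Q\,,\qquad\vartheta\coloneqq1/(60d)\,.
\]

\begin{proposition}[Moments at an exponential time]\label{p.green}
Let $\b$ be a coefficient field on $\R^d$, with heat kernel $p_t$, and let
$G\coloneqq\int_0^\infty e^{-t}p_t(0,\cdot)\,dt$. Suppose that
\[
E\coloneqq\sup_{Q\in\W\cup\{\cu_0\}}\omega_Q^{-\vartheta}\,\cE(Q;\b,1)<\infty\,.
\]
Then $\int G=1$ and, for a constant $C(d)$,
\[
\Bigl|\int xG(x)\,dx\Bigr|+\Bigl|\int|x|^2G(x)\,dx-2d\Bigr|\leq CE(1+E)^C\,.
\]
\end{proposition}

\begin{proof}
Put $\Lambda\coloneqq1+E$. Until Step~3, $G$ denotes the Dirichlet Green function
$G_D$ of a cube $D=\cu_K$ with $K\geq1$; see Appendix~\ref{s.app}. Sums run over the
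cubes of $\W$ contained in $D$. All the bounds are uniform in $K$.

\emph{Step 1. Occupation times.} We show that, for measurable $U\subseteq\cu_0$,
\begin{equation}\label{e.occupation}
\int_UG\leq C\Lambda^4|U|^{3/(2d)}\,.
\end{equation}
Assume $|U|>0$, and let $u\in H^1_0(D)$ solve $u-\nabla\cdot\b\nabla u=\mathbf1_U$.
Then $u\geq0$, and $J\coloneqq\int_Uu=\int_D(\lambda|\nabla u|^2+u^2)$. By
Lemma~\ref{l.weak} with $g=\mathbf1_U-u$, and by~\eqref{e.interp},
\[
J\leq|U|^{1/r'}\|u\|_{L^r(\cu_0)}\leq C\Lambda^2|U|^{1/r'}\bigl(J^{1/2}+|U|^{1/r'}\bigr)\,.
\]
Thus $J\leq C\Lambda^4|U|^{2/r'}$, that is,
$c\coloneqq2J/|U|\leq C\Lambda^4|U|^{3/(2d)}$. The set $U'\coloneqq U\cap\{u>c\}$
satisfies $|U'|\leq\frac12|U|$.

Let $w$ solve the same problem with right side $\mathbf1_{U\setminus U'}$. Since
$w\leq u$, the function $(w-c)_+$ vanishes on $U\setminus U'$. Testing the equation
for $w$ with it shows that $w\leq c$ in $D$. Hence $\int_{U\setminus U'}G=w(0)\leq c$.
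Repeat the argument with $U'$ in place of $U$, and so on. Summing the geometric
series gives~\eqref{e.occupation}.

\emph{Step 2. The energy estimate.} Define
\[
\phi(x)\coloneqq|x|^{d-1/2}(1+|x|)^5\,,\qquad
\mathsf e_Q^2\coloneqq\fint_Q(\lambda|\nabla G|^2+G^2)\,,\qquad
I\coloneqq\sum_Q|Q|\phi(z_Q)\mathsf e_Q^2\,.
\]
We show that $I\leq C\Lambda^C$. By~\eqref{e.qual}, $I$ is finite, and we may test the
equation $G-\nabla\cdot\b^t\nabla G=0$ in $D\setminus\{0\}$ with $\phi G$. Indeed, a
cutoff near the origin produces an error which tends to zero. This gives
\begin{equation}\label{e.energy}
I\leq C\int\phi\,(\lambda|\nabla G|^2+G^2)=-C\int G\nabla\phi\cdot\b^t\nabla G\,.
\end{equation}
Let $\|f\|_{s,Q}$ denote the $H^s(\cu_0)$ norm of $f(z_Q+\ell_Q\cdot)$, and write
$\cE_Q=\cE(Q;\b,1)$ and $\Lambda_Q=1+\cE_Q$. Since $\ell_Q\leq1$,
Lemma~\ref{l.weak}, rescaled to $Q$, gives
\begin{gather}
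\|(\b^t-1)\nabla G\|_{-1/4,Q}\leq C\cE_Q\Lambda_Q\mathsf e_Q\,,\label{e.Gflux}\\
\|\b^t\nabla G\|_{-1/4,Q}+\ell_Q^{-1}\|G-(G)_Q\|_{3/4,Q}\leq C\Lambda_Q^2\mathsf e_Q\,.\notag
\end{gather}
Let $\theta\in(0,1)$. By~\eqref{e.interp} with $\mu=\theta\Lambda_Q^{-4}$,
\[
\|G\|_{1/4,Q}\leq C\theta\ell_Q\Lambda_Q^{-2}\mathsf e_Q+C(\theta)\Lambda_Q^{4d+4}(G)_Q\,.
\]
On $Q$ we have $|\nabla\phi|+\ell_Q|\nabla^2\phi|\leq C\phi(z_Q)/|z_Q|$. With Young's
inequality, it follows that
\begin{align*}
\Bigl|\fint_QG\nabla\phi\cdot\b^t\nabla G\Bigr|
&\leq C\frac{\phi(z_Q)}{|z_Q|}\Lambda_Q^2\mathsf e_Q\|G\|_{1/4,Q}\\
&\leq\phi(z_Q)\Bigl(C\theta\,\mathsf e_Q^2+C(\theta)\Lambda_Q^{8d+12}|z_Q|^{-2}(G)_Q^2\Bigr)\,.
\end{align*}
Insert this in~\eqref{e.energy}, and fix $\theta(d)$ small enough to absorb the first
term. Since $\Lambda_Q\leq\Lambda\omega_Q^\vartheta$ and $(8d+12)\vartheta\leq\frac14$,
\begin{equation}\label{e.I}
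I\leq C\Lambda^{8d+12}\sum_Q|Q|\phi(z_Q)\,\omega_Q^{1/4}|z_Q|^{-2}(G)_Q^2\,.
\end{equation}
If $\ell_Q<1$, then~\eqref{e.occupation} gives $(G)_Q\leq C\Lambda^4\ell_Q^{3/2-d}$. The
summand is then at most $C\Lambda^8\ell_Q^{1/4}$, which is summable over these cubes.
If $\ell_Q=1$, then $\omega_Q^{1/4}|z_Q|^{-2}\leq C|z_Q|^{-1}$ and
$(G)_Q\leq\min\{1,\mathsf e_Q\}$. For a large $C'(d)$, the unit cubes with
$|z_Q|\geq C'\Lambda^{8d+12}$ therefore contribute at most $I/2$ to the right side
of~\eqref{e.I}. The other unit cubes contribute at most $C\Lambda^C$. Hence
$I\leq C\Lambda^C$.

\emph{Step 3. Conclusion.} For $v\in C_c^\infty(D)$, the equation for $G$ gives
\[
v(0)-\int G\,(v-\Delta v)=\int\nabla v\cdot(\b^t-1)\nabla G\,.
\]
Let $[v]\coloneqq\sup_x(|\nabla v(x)|+|\nabla^2v(x)|)/(1+|x|)$. By~\eqref{e.Gflux} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{e.resolvent}
\Bigl|v(0)-\int G\,(v-\Delta v)\Bigr|
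\leq C[v]E\Lambda I^{1/2}\Bigl(\sum_Q\frac{|Q|(1+|z_Q|)^2\omega_Q^{4\vartheta}}{\phi(z_Q)}\Bigr)^{1/2}
\leq C[v]E\Lambda^C\,.
\end{equation}
The sum is bounded because its terms are $O(\ell_Q^{1/2-4\vartheta})$ for the small
cubes and $O(|z_Q|^{-d-2})$ for the unit cubes. As $|x|^4/\phi$ is integrable, we also
have $\int|x|^2G\leq CI^{1/2}$.

Now let $K\to\infty$. By monotone convergence, \eqref{e.resolvent} holds for the
whole-space function $G$ and all $v\in C_c^\infty(\R^d)$, and $\int(1+|x|^2)G<\infty$.
Let $\chi\in C_c^\infty(\R^d)$ equal one near the origin. Take for $v$ the functions
$\chi(x/R)$, $x_i\chi(x/R)$ and $|x|^2\chi(x/R)$, and let $R\to\infty$. In the first
case $[v]\to0$, so $\int G=1$. In the other cases $[v]\leq C$, which gives the estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

Fix $m\in\Z$ and put $\eta\coloneqq\gamma^{1/2}p^{1/2}\log(2p)$. We can make $\eta$
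smaller than any given constant by enlarging $C$ in the range of $p$. In Steps~1
and~2, $X$ denotes the rescaled process $3^{-m}X_{9^mt/s_m}$. Its coefficient field is
\[
\b\coloneqq s_m^{-1}\a(3^m\cdot)\,,\qquad\text{where}\quad
\a\coloneqq\a_m+\sum_{n>m}(\bj_n-\bj_n(0))\,.
\]

\emph{Step 1. An exponential time.} Let $q\coloneqq C_4p$, with $C_4(d)\geq4d/\vartheta$
large. Let $Q\in\W\cup\{\cu_0\}$ have side $3^{-i}$. Put $n\coloneqq m-i$ and
$\bc_Q\coloneqq(\a-\a_n)(3^mz_Q)$. By~\eqref{e.shell} and stationarity,
Lemma~\ref{l.moments} applies in the cube $3^mQ$, with $\h=\a-\a_n-\bc_Q$ and
$\kappa=C$. It gives
\[
\|\cE(3^mQ;\a-\bc_Q,s_n)\|_{2q}\leq C\eta\,.
\]
By~\ref{J2},
\[
\|\bc_Q\|_{2q}\leq Cq^{1/2}3^{\gamma m}\Bigl(i+\sum_{l\geq1}3^{\gamma l}\min\{1,3^{-l}|z_Q|\}\Bigr)
\leq C\eta s_m\,\omega_Q^\gamma(1+\log\omega_Q)\,.
\]
Also $|\log(s_m/s_n)|\leq\ep i\leq\ep\log\omega_Q$. For small $\gamma$, the
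bound~\eqref{e.gauge2} therefore gives $\|\cE(Q;\b,1)\|_q\leq C\eta\,\omega_Q^{\vartheta/2}$.
Since $\sum_Q\omega_Q^{-2d}\leq C$, the variable $E$ of Proposition~\ref{p.green}
satisfies $\|E\|_q\leq C\eta$. In particular $\int G=1$, so the process almost surely
does not explode.

Let $T$ be an independent exponential time of mean one, and set
\[
\Phi(x)\coloneqq\bE^x[X_T-x]\,,\qquad\Psi(x)\coloneqq\bE^x[|X_T-x|^2]-2d\,.
\]
These fields are stationary, because the generator does not see additive
antisymmetric constants. Proposition~\ref{p.green} and H\"older's inequality give
\begin{equation}\label{e.PhiPsi}
\|\Phi(0)\|_{2p}+\|\Psi(0)\|_{2p}\leq C\eta\,.
\end{equation}

\emph{Step 2. A fixed time.} The adjoint generator has the same form as the
generator, so $\int p_t(x,0)\,dx\leq1$. For a stationary function $f\geq0$ of the shells,
\[
\E\,\bE^0f(X_t)=\int\E[p_t(0,x)f(x)]\,dx=\E\Bigl[f(0)\int p_t(-x,0)\,dx\Bigr]\leq\E f(0)\,.
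\]
By Jensen's inequality, it follows that
\begin{equation}\label{e.invariance}
\|\bE^0f(X_t)\|_{q'}\leq\|f(0)\|_{q'}\qquad\text{for all }q'\geq1\,.
\end{equation}
Let $v(x)$ be $x_i$ or $|x|^2$, and put
\[
y(t)\coloneqq\bE^0v(X_t)\,,\qquad
Y(t)\coloneqq\bE^0v(X_{t+T})=e^t\int_t^\infty e^{-t'}y(t')\,dt'\,.
\]
For $v=|x|^2$, the Markov property and Jensen's inequality give
$\bE^0|X_t+\Phi(X_t)|^2\leq Y(t)\leq e^t(2d+\Psi(0))$. By~\eqref{e.PhiPsi}
and~\eqref{e.invariance}, we deduce that
\begin{equation}\label{e.crude}
\|\bE^0|X_t|^2\|_p\leq C\qquad\text{for }t\leq18\,.
\end{equation}
For either choice of $v$, the function $D\coloneqq Y-y$ satisfies $Y'=D$ almost
everywhere, and $Y(0)=D(0)$. Hence
\[
y(t)=D(0)-D(t)+\int_0^tD(t')\,dt'\,.
\]
By the Markov property,
\[
D(t)=\bE^0\Phi_i(X_t)\quad\text{if }v=x_i\,,\qquad
D(t)=2d+\bE^0\bigl[2X_t\cdot\Phi(X_t)+\Psi(X_t)\bigr]\quad\text{if }v=|x|^2\,.
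\]
Using~\eqref{e.PhiPsi}--\eqref{e.crude} and the Cauchy--Schwarz inequality, we obtain
$\|\bE^0X_t\|_{2p}\leq C\eta$ and $\|\bE^0|X_t|^2-2dt\|_p\leq C\eta$ for $t\leq18$. For
the original process, this reads
\begin{equation}\label{e.final}
\|\bE^0X_t\|_{2p}\leq C\eta3^m\,,\qquad
\|\bE^0|X_t|^2-2ds_mt\|_p\leq C\eta9^m\qquad\text{if }s_mt\leq18\cdot9^m\,.
\end{equation}

\emph{Step 3. The choice of scale.} Given $t>0$, write $\Rt=\Rt(t)$ and choose $m$ with
$3^m\leq\Rt<3^{m+1}$. Put $u\coloneqq\nu t/\Rt^2$. The definition of $\Rt$ says that
$u^{2-\gamma}+c_*\gamma^{-1}t^2\Rt^{2\gamma-4}=1$. Thus $u\in(0,1)$, and
\[
t^2\Rt^{-4}\bigl(\nu^2+c_*\gamma^{-1}\Rt^{2\gamma}\bigr)=1+u^2-u^{2-\gamma}\in[1-\gamma,1]\,.
\]
By~\eqref{e.V} and~\eqref{e.sm}, it follows that
$|s_mt-\Rt^2|\leq C\gamma^{1/2}L^2\Rt^2$. In particular,
$s_mt\leq2\Rt^2\leq18\cdot9^m$. Now~\eqref{e.final} gives~\eqref{e.main1}
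and~\eqref{e.main2}. \qed

\appendix
\section{Classical inequalities}\label{s.app}

\subsection*{Fractional Sobolev spaces on the unit cube}

For $F\in L^2$, $u\in H^1$, $n\geq0$ and $\mu\in(0,1]$, we have
\begin{gather}
\|F\|_{H^{-1/4}}\leq\|(F)_n\|_{L^2}+C\sum_{i>n}3^{-i/4}\|(F)_i\|_{L^2}\,,\label{e.haar}\\
\|u-(u)_{\cu_0}\|_{H^{3/4}}\leq C\|\nabla u\|_{H^{-1/4}}\,,\quad
\text{and the mean may be omitted if }u\in H^1_0\,,\label{e.necas}\\
\|u\|_{L^r}\leq C\|u\|_{H^{3/4}}\,,\qquad
\|u\|_{H^{1/4}}\leq\mu\|u\|_{H^{3/4}}+C\mu^{-d-1}\|u\|_{L^1}\,.\label{e.interp}
\end{gather}
We also use that multiplication by a Lipschitz function is bounded on $H^{1/4}$.

For~\eqref{e.haar}, write
$\int F\varphi=\int(F)_n\varphi+\sum_{i>n}\int(F)_i((\varphi)_i-(\varphi)_{i-1})$. The
double-integral definition of the $H^{1/4}$ norm gives
$\|\varphi-(\varphi)_i\|_{L^2}\leq C3^{-i/4}\|\varphi\|_{H^{1/4}}$.

For~\eqref{e.necas}, expand $u=\sum c_k\phi_k$ in the orthonormal cosine basis, with
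$-\Delta\phi_k=\mu_k\phi_k$. For $s\in[0,1]$, $\|u\|_{H^s}^2$ is comparable to
$\sum(1+\mu_k)^sc_k^2$. Let $\varphi\coloneqq\sum\mu_k^{-1/4}c_k\nabla\phi_k$ and
$\Sigma\coloneqq\sum\mu_k^{3/4}c_k^2$, both summed over $0<\mu_k\leq R$. Then
$\int\nabla u\cdot\varphi=\Sigma$. Viewing $\varphi$ as a trigonometric polynomial of
period two shows that $\|\varphi\|_{H^{1/4}}^2\leq C\Sigma$. Now let $R\to\infty$. If
$u\in H^1_0$, use also $(u)_{\cu_0}=-\int x_1\partial_1u$.

The first part of~\eqref{e.interp} is the Sobolev embedding. For the second, split the
cosine series at frequency $C\mu^{-2}$ and use $|c_k|\leq C\|u\|_{L^1}$.

\subsection*{Martingales and stationary fields}

Burkholder's inequality~\cite{Bu}, followed by Minkowski's inequality, shows that
martingale differences $Z_1,\ldots,Z_M$ satisfy
\begin{equation}\label{e.burk}
\Bigl\|\sum_iZ_i\Bigr\|_q\leq Cq\Bigl(\sum_i\|Z_i\|_q^2\Bigr)^{1/2}\qquad\text{for }q\geq2\,.
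\end{equation}
If $\chi$ is a stationary field with $\chi,\Delta\chi\in L^8(\P)$, then
\begin{equation}\label{e.CZ}
\|\nabla^2\chi\|_8\leq C\|\Delta\chi\|_8\,.
\end{equation}
To see this, take expectations in the interior Calder\'on--Zygmund
estimate~\cite[Theorem~9.11]{GT},
\[
\fint_{B_R}|\nabla^2\chi|^8\leq C\fint_{B_{2R}}\bigl(|\Delta\chi|^8+R^{-16}|\chi|^8\bigr)\,,
\]
and let $R\to\infty$.

\subsection*{Qualitative properties of Green functions}

Let $\b$ be a coefficient field and $D$ a cube containing the origin. Since $\b$ is
uniformly elliptic in $D$, the classical theory~\cite{Ar,St} gives a Dirichlet heat
kernel $p^D_t\geq0$. It increases with $D$ and has mass at most one in each variable.
Let $G_D\coloneqq\int_0^\infty e^{-t}p_t^D(0,\cdot)\,dt$. For $g\in L^\infty(D)$, the
solution $u\in H^1_0(D)$ of $u-\nabla\cdot\b\nabla u=g$ is continuous, and
$u(0)=\int G_Dg$. The function $G_D$ belongs to $W^{1,1}_0(D)$, is $H^1$ away from the
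origin, and $G_D-\nabla\cdot\b^t\nabla G_D$ is the unit mass at the origin.

Aronson's Gaussian bound gives $G_D(x)\leq C(\b,D)|x|^{2-d}(1+|\log|x||)$. The usual
Caccioppoli inequality on dyadic annuli then gives
\begin{equation}\label{e.qual}
\int_D|x|^{d-1/2}\bigl(|\nabla G_D|^2+|x|^{-2}G_D^2\bigr)\,dx<\infty\,.
\end{equation}
Only the finiteness of this integral is used, so the constant $C(\b,D)$ enters none
of our estimates.

\end{document}
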